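\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum Secure Direct Communication Network with Untrusted Light and Slow Power Meters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum secure direct communication network is presented in which
the users have no light source and no single-photon detector, and the
server may be fully dishonest. The sender modulates the phases of the
passing pulses. The receiver randomizes these phases and shuffles the
pulses with empty time slots. Each user bounds only the total number
of photons that enter during a session, which a slow power meter can
do. Earlier proofs for such users assume that every signal is a qubit
or that every pulse is monitored. We prove composable finite-size
security against arbitrary multi-photon and coherent attacks, without
estimating an error rate. For every error rate below 50\%, the secret
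rate is proportional to the transmittance $\eta$ between the sender
and the server's detectors. Within broad classes of schemes with a
passive receiver, this rate is optimal up to a constant factor, and
the length $O(1/\eta)$ of the shuffle is optimal up to a logarithm.
\end{abstract}
\maketitle

\section{Introduction}

Quantum mechanics lets two distant parties bound what an eavesdropper
has learned about their signals. Quantum key distribution (QKD)
\cite{BB84} uses such a bound to produce a private key. Quantum secure
direct communication (QSDC) \cite{LongLiu,twostep,DL04} uses it to
protect a message written on the carriers themselves. QSDC has been
analyzed as a wiretap channel \cite{Qi19}, made independent of the
measurement devices \cite{MDIQSDC}, and freed from quantum memory
\cite{Su}. In these schemes the users own sources or single-photon
detectors.

In a network it is preferable to leave such devices to a few servers.
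Deng, Li, Li, Zhou and Zhou \cite{Deng07} proposed a QSDC network in
which a server prepares single photons, two users apply unitary
operations, and the server measures the result. The users still need
single-photon detectors to estimate error rates and to find
multi-photon signals, and they must store the photons during these
checks. The leaked information is bounded for an attack on one photon
at a time.

Later work removed the users' detectors at the price of an assumption
on the light. The closest result is the composable proof for the Qline
network \cite{Qline}, whose intermediate users only apply rotations,
as in Refs.~\cite{Schmid,Grice}. It reduces security to that of BB84,
with its error threshold of 11\%. It assumes that the users receive
qubits, and leaves the injection of larger systems for other work. A
recent network for passive users also excludes multi-photon probes
\cite{Lizama}. The assumption matters: detector-device-independent QKD
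\cite{Lim,Gonzalez}, which has a similar receiver, is broken by
multi-photon signals \cite{Boaron}. Measurement-device-independent QKD
with an untrusted source \cite{Xu} does allow arbitrary light, but its
users must measure the intensity of each incoming pulse, as in
Ref.~\cite{Zhao}, and must estimate error rates.

A much weaker safeguard is a bound on the total energy of a session.
At first sight it is useless. On a lossy line the server has to report
only a few detections, so she can spend her whole allowance on probing
the pulses that she will report. We show below that this attack does
break schemes that treat pulses one at a time.

In this paper we construct a QSDC network for which the total-energy
bound is nevertheless enough. To our knowledge it is the first scheme
with an untrusted source and untrusted detectors that is proved secure
under this condition alone. Its rate is linear in the transmittance,
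and it tolerates any error rate below 50\%.

Several ingredients are known. Bounding phase errors through a
randomly chosen partner pulse is the idea of the round-robin
differential-phase-shift (RRDPS) protocol \cite{RRDPS}, which also
tolerates high noise and flawed modulators \cite{Mizutani}. RRDPS is
insecure with an untrusted measurement device \cite{Cao}, and its
measurement-device-independent version needs trusted sources
\cite{Chau}. Secret reordering appears in Refs.~\cite{CORE,Zhu}, decoy
pulses in Ref.~\cite{Hwang}, and the masking of a codeword in
Ref.~\cite{mask}. What is new is a receiver that hides empty slots
among dephased pulses. A simple count then certifies that the partner
pulse was random, although the adversary chose both the light and the
detections.

\section{QSDC network with untrusted light}

As in Ref.~\cite{Deng07}, it suffices to describe one server (Alice),
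one sender (Bob) and one receiver (Charlie). Here the light travels
from Alice to Bob, then to Charlie, and back to Alice. The adversary,
Eve, controls Alice, all other users and all quantum lines. She may
send any state, keep a quantum memory, adapt her inputs to earlier
outputs, and address Bob and Charlie in any order.

A session consists of $N$ frames of $L\ge2$ time slots. A slot
comprises all optical modes that can pass in its time window, and
$\hat n$ denotes its photon number. The parameters $\varepsilon$, $K$,
$W_0\ge 0$, $\theta$, $V\in(0,1]$, $\ell$ and $r$ used below are fixed
beforehand. We make four assumptions.

(i) Bob acts on each slot with an isometry $U_s$ that depends only on
the bit $s$ chosen for that slot, and
$U_0|\mathrm{vac}\rangle=U_1|\mathrm{vac}\rangle$. Ideally
$U_s=(-1)^{s\hat n}$, but security requires nothing more of his
modulator. Whatever it absorbs or scatters is given to Eve.

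(ii) Charlie applies $e^{i\varphi\hat n}$ to each slot, with
independent phases uniform on $[0,2\pi)$. He adds $L$ vacuum slots,
called \emph{blanks}, to the $L$ \emph{signal slots} of frame $f$. Once
the whole frame has arrived, he releases the $2L$ slots in a uniformly
random order $\pi_f$. A loss common to all slots commutes with these
operations and is counted as part of the outgoing line.

(iii) At each user's entrance a beam splitter diverts a fraction $\tau$
of the light to a power meter. The meter gives one verdict at the end
of the session, based on the photon numbers it has absorbed. If their
total exceeds a threshold $c>0$, it passes with probability at most
$\varepsilon^2/2$. The two users may have different thresholds.

(iv) The users have private random numbers and an authenticated public
channel, and nothing else leaves their laboratories.

To send a message $M\in\{0,1\}^\ell$, Bob appends $r$ random bits $M'$
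and forms $u=(M,M')$. He draws a uniform binary matrix $G$ with $NL$
rows and $\ell+r$ columns, and a uniform mask $b\in\{0,1\}^{NL}$. He
writes the masked codeword $s=Gu\oplus b$ on the passing light, with bit
$s_{fi}$ on slot $i$ of frame $f$. Charlie applies his phases
$\varphi_{fi}$ and his shuffles.

The output positions $2k-1$ and $2k$ of a frame form its $k$th pair.
An honest Alice supplies weak laser pulses, lets the two members of
each returning pair interfere on a balanced beam splitter, and counts
photons at its outputs. For each frame she reports either nothing, or
one pair and a bit $a_f$ naming the output that fired.

After all frames have passed and all reports are in, Charlie announces
which two slots $i_f,j_f$ he placed in each reported pair. He never
reveals his phases. Let $d_f\in\{0,1,2\}$ be the number of blanks in
the reported pair, and put
\begin{equation}
W=\sum_{f\ \mathrm{reported}}(-1)^{d_f}.
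\end{equation}
The users proceed only if both meters pass, $W\le W_0$, and at least $K$
reports have $d_f=0$. Otherwise Bob reveals nothing, and the mask hides
the message perfectly.

If they proceed, they use the first $K$ reports with $d_f=0$. For each
of these Bob publishes the bit $z_f=b_{fi_f}\oplus b_{fj_f}$ and the sum
$\Gamma_f$ of the two corresponding rows of $G$. With
$x_f=s_{fi_f}\oplus s_{fj_f}$ we have
\begin{equation}
z=x\oplus\Gamma u .
\label{z}
\end{equation}
Charlie knows $\Delta_f=\varphi_{fi_f}-\varphi_{fj_f}$. He gives each
candidate $u'$ the score
\begin{equation}
S(u')=\sum_{f\ \mathrm{used}}\log_2\!\big[1+V\cos\Delta_f\,
(-1)^{a_f\oplus z_f\oplus\Gamma_fu'}\big].
\end{equation}
If exactly one candidate has $S(u')\ge\theta$, he outputs its first
$\ell$ bits. Otherwise he declares a failure.

\section{Security analysis}

The idea is as follows. Eve controls a pair only if she has put light
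into both of its slots. Such a pair contains no blank and adds $+1$ to
$W$. In every other pair one position is dark, and Eve cannot tell what
Charlie put there. It is a blank about half of the time, so these pairs
nearly cancel in $W$. When it is not a blank it is a random signal
slot, and Eve's energy suffices to probe only a small fraction of those
slots at Bob.

To state the result, let $h$ be the binary entropy in bits and $D$ the
binary relative entropy in nats. For a meter with threshold $c$, choose
$n$ such that $p=c/(n+c)$ satisfies
\begin{equation}
p<\tau,\qquad (n+c)\,D(p\|\tau)\ge\ln(2/\varepsilon^2).
\label{n}
\end{equation}
Call these numbers $n_B$ for Bob and $n_C$ for Charlie. For large $c$
one can take $n\simeq c(1-\tau)/\tau$, the photon number that the
threshold is meant to allow through the laboratory. Define
\begin{align}
\beta&=W_0+\frac{n_C+N}{L}+2\sqrt{N\ln(1/\varepsilon)},\\
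t&=\frac{n_B+n_C}{2L}+\sqrt{N\ln(1/\varepsilon)},\\
\lambda&=\beta+K\,h(t/K).
\end{align}

\emph{Theorem 1.} Assume (i)--(iv), $t\le K/2$, and
\begin{equation}
r\ge\lambda+2\log_2\frac1\varepsilon,\qquad
\ell\le\theta-r-\log_2\frac1\varepsilon .
\label{length}
\end{equation}
For every attack and every message, the joint state of Eve and of
Charlie's output is within trace distance $6\varepsilon$ of that
produced by an ideal channel. The ideal channel either delivers the
message unchanged or fails. Whether it fails, and everything Eve
receives, is generated by a simulator that does not know the message.

This is the usual composable notion of security \cite{PR}. The proof
occupies the next three subsections.

\subsection{The bound given by the power meters}

We first describe an equivalent virtual scheme. Because of the mask,
$s$ is uniform and independent of $(u,G)$. Bob may therefore control
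each slot with a qubit prepared in $|{+x}\rangle$, and obtain $s_{fi}$
later by measuring $\sigma_z$. For the purpose of estimation we also
consider measuring $\sigma_x$ instead. We write $w_{fi}=1$ for the
outcome $|{-x}\rangle$ and $w_{fi}=0$ otherwise.

Charlie's phases enter the classical steps only when he decodes. We
postpone the decoding to Sec.~\ref{sec:pa} and average over the phases.
The average acts as a measurement of the photon number in each signal
slot. Let $m_f\le L$ be the number of slots of frame $f$ found
occupied. The other $2L-m_f$ slots are in the vacuum, so the released
state depends on $\pi_f$ only through the positions of the occupied
slots. Charlie may choose just these positions when he releases the
frame. The remaining positions are called \emph{dark}. He assigns the
vacuum slots to them uniformly at random \emph{after} the reports.

Let $T$ record all classical data before this assignment: the photon
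numbers, the positions of the occupied slots, the meters' counts and
verdicts, and the reports. We give Eve every environment, so that for
each $T$ the control qubits and Eve share an unnormalized vector
$|\Psi_T\rangle$. Given $T$, the assignments in different frames are
independent of each other and of this vector.

Now define $\alpha,\alpha'>0$ by $e^{\alpha}=(1-p)/(1-\tau)$ and
$e^{-\alpha'}=p/\tau$. Consider one of Bob's slots, and let $y$ be the
number of photons diverted from it to the meter. Its control qubit is
not used again, so we may measure $\sigma_x$ at once. The outcome
$w_{fi}=1$ has the effect operator
\begin{equation}
F=\tfrac14(U_0-U_1)^\dagger(U_0-U_1).
\end{equation}
It satisfies $0\le F\le1$ and annihilates the vacuum. Hence
$1+(e^\alpha-1)F\le e^{\alpha\hat n}$, where $\hat n$ counts the photons
that pass the beam splitter. For $k$ incoming photons, the mean of
$e^{\alpha\hat n-\alpha'y}$ is
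\begin{equation}
\big[(1-\tau)e^{\alpha}+\tau e^{-\alpha'}\big]^k=1 .
\end{equation}
This observable conserves photon number, so its mean is 1 for every
input state.

The mean of $e^{\alpha w_{fi}-\alpha'y}$ is thus at most 1 conditioned
on any earlier outcomes, however Eve adapts. Let $|w|$ be the Hamming
weight of $w$ and $y_{\rm tot}$ the total diverted count. Iterating over
the slots and applying Markov's inequality gives
\begin{equation}
\Pr[\,|w|>n_B,\ y_{\rm tot}\le c\,]\le e^{-\alpha n_B+\alpha'c}
\le\frac{\varepsilon^2}{2},
\end{equation}
where the last step is Eq.~(\ref{n}). The same argument applies to
Charlie, with the indicator of an occupied slot in place of $w_{fi}$.
Adding the error probability in (iii), we obtain
\begin{align}
\Pr[\text{Bob's meter passes},\ |w|>n_B]&\le\varepsilon^2,\label{mB}\\
\Pr[\text{Charlie's meter passes},\ \textstyle\sum_fm_f>n_C]
&\le\varepsilon^2.\label{mC}
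\end{align}

\subsection{The relation between the information leaked and the blanks reported}

Fix $T$ and $w$ with $|w|\le n_B$ and $\sum_fm_f\le n_C$. Only the
assignment of the dark positions remains random. Call a report
\emph{exposed} if neither of its positions is dark, and let $Y_f$ be the
indicator of this event. It is determined by $T$.

Give each signal slot the value $+1$ and each blank the value $-1$, so
that $(-1)^{d_f}$ is the product of the two values in the reported
pair. The $P=2L-m_f$ vacuum slots have values summing to $-m_f$. The
mean of $(-1)^{d_f}$ is therefore
\begin{equation}
1,\qquad -\frac{m_f}{P},\qquad \frac{m_f^2-P}{P(P-1)}
\end{equation}
for zero, one and two dark positions, respectively. Since $P\ge L$, the
second number is at least $-m_f/L$. The third is at least $-1/L$ when
$m_f<L$, and equals 1 when $m_f=L$. In all cases
\begin{equation}
\mathbb E\,(-1)^{d_f}\ge Y_f-\frac{m_f+1}{L}.
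\end{equation}
The sum $W$ has at most $N$ independent terms in $[-1,1]$. By
Hoeffding's inequality \cite{Hoeffding},
\begin{equation}
\Pr\big[\,W\le W_0,\ \textstyle\sum_fY_f>\beta\,\big]\le\varepsilon^2 .
\label{exposed}
\end{equation}

For a report that is not exposed, call the slot assigned to its first
dark position the \emph{free} slot. It is uniform among the $P$ vacuum
slots. Let $Z_f=1$ if it is a signal slot with $w_{fi}=1$, and $Z_f=0$
otherwise. If $|w_f|$ is the weight of $w$ in frame $f$, then
\begin{equation}
\mathbb E\,Z_f\le\frac{|w_f|}{2L-m_f}\le\frac{|w_f|+m_f}{2L}.
\end{equation}
The second inequality is equivalent to $m_f|w_f|\le m_f(2L-m_f)$, which
holds because $|w_f|\le L$. Hoeffding's inequality now gives
\begin{equation}
\Pr\big[\textstyle\sum_fZ_f>t\big]\le\varepsilon^2 .
\label{phase}
\end{equation}

Let $J$ be the set of free slots of those used reports that are not
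exposed. Equations (\ref{mB}), (\ref{mC}), (\ref{exposed}) and
(\ref{phase}) show that the event
\begin{equation}
\text{the users proceed, and } |J|<K-\beta \text{ or } |w_J|>t
\label{bad}
\end{equation}
has probability at most $4\varepsilon^2$.

We turn this into a bound on Eve's knowledge of $x$ by the
superposition argument of Ref.~\cite{BF}. Let $|\Psi\rangle$ be the
purified state of the virtual scheme before the control qubits are
measured, with $T$ and $\pi$ stored in orthogonal registers. We restrict
it to the branch in which the users proceed, so its norm is at most 1.
Let $\Pi$ project onto the complement of the event (\ref{bad}). Then
\begin{equation}
\|(1-\Pi)|\Psi\rangle\|\le2\varepsilon .
\label{close}
\end{equation}

For each $(T,\pi)$ that survives the projection we have $|J|\ge K-\beta$,
and the projected vector has the form
\begin{equation}
\sum_{v\in\mathcal V}|v\rangle_x\,|\psi_v\rangle .
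\end{equation}
Here $|v\rangle_x$ is a $\sigma_x$ basis state of the qubits in $J$, and
$\mathcal V$ is the set of strings on $J$ of weight at most $t$. Since
$|J|\le K$ and $t\le K/2$, we have $|\mathcal V|\le2^{Kh(t/K)}$.

Measure all control qubits in the $\sigma_z$ basis, and let $s'$ be the
result outside $J$. Each used pair has at most one slot in $J$, so at
most one string $s_J$ is consistent with given $s'$ and $x$. Eve is left
with the vector
\begin{equation}
|\chi\rangle=2^{-|J|/2}\sum_{v\in\mathcal V}(-1)^{v\cdot s_J}
\langle s'|\psi_v\rangle .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
|\chi\rangle\langle\chi|\le2^{-|J|}\,|\mathcal V|
\sum_{v\in\mathcal V}\langle s'|\psi_v\rangle\langle\psi_v|s'\rangle ,
\end{equation}
and the right side does not depend on $x$.

Let $X$ be a register holding $x$. Let $E$ be Eve's actual system,
including all public data before Bob's last announcement. Sum over $s'$,
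$T$ and $\pi$, and discard what Eve does not hold. The state
$\rho'_{XE}$ obtained from $\Pi|\Psi\rangle$ then satisfies
\begin{equation}
\rho'_{XE}\le2^{\lambda-K}\,\mathbb I_X\otimes\sigma_E,
\qquad \mathrm{Tr}\,\sigma_E\le1 .
\label{minent}
\end{equation}
Up to the error (\ref{close}), Eve therefore knows at most $\lambda$ of
the $K$ bits of $x$. No error rate has entered this bound.

\subsection{Privacy amplification and correctness}
\label{sec:pa}

The rows of $\Gamma$ are sums of disjoint pairs of rows of $G$, and $G$
is independent of $s$. Hence $\Gamma$ is uniform and independent of
$u$, $x$, $E$ and Charlie's phases.

For $u'\ne u$, Eq.~(\ref{z}) gives
$z\oplus\Gamma u'=x\oplus\Gamma(u\oplus u')$. This string is uniform and
independent of $a$ and $\Delta$, so $\mathbb E\,2^{S(u')}=1$. By
Markov's inequality and a union bound, some wrong candidate reaches
$\theta$ with probability at most $2^{\ell+r-\theta}\le\varepsilon$.

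Let $\Omega=1$ if $S(u)\ge\theta$, and $\Omega=0$ otherwise. At a cost
$\varepsilon$ in trace distance, we may suppose that Charlie outputs $M$
when $\Omega=1$ and fails when $\Omega=0$. The bit $\Omega$ is a
function of $x$, $a$ and $\Delta$ alone.

Eve may learn $\Omega$, which depends on the phases that we averaged
over. To account for this, write the real state as
$\rho_{XE}=\rho^0_{XE}+\rho^1_{XE}$ according to the value of $\Omega$.
The virtual scheme has the same marginal $\rho_{XE}$, and every such
decomposition arises from a measurement on the purifying system. Apply
the same measurement to the purification obtained from
$\Pi|\Psi\rangle$, and dephase $X$. This gives positive operators
$\rho'^{\,0}$ and $\rho'^{\,1}$ that sum to $\rho'_{XE}$. Each of them
obeys Eq.~(\ref{minent}). By Eq.~(\ref{close}), the primed and unprimed
states, including the register $\Omega$, differ by at most
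$2\varepsilon$ in trace distance.

We use the leftover hash lemma \cite{Renner,BFS} in the following form.
Suppose that $A$ is classical, $\mathrm{Tr}\,\rho_{AE}\le1$, and
$\rho_{AE}\le\xi\,\mathbb I_A\otimes\sigma_E$ with
$\mathrm{Tr}\,\sigma_E\le1$. Then a two-universal hash of $A$ to $K$
bits is within trace distance $\frac12\sqrt{2^K\xi}$ of a uniform string
independent of $E$ and of the hash function.

Split $\Gamma u=\Gamma_1M\oplus\Gamma_2M'$. The maps
\begin{equation}
(x,M')\mapsto x\oplus\Gamma_2M'
\end{equation}
form a two-universal family. Indeed, two distinct inputs with equal
$M'$ never collide, and two inputs with different $M'$ collide with
probability $2^{-K}$. For each value of $\Omega$ the lemma applies with
$A=(X,M')$ and $\xi=2^{\lambda-K-r}$. The two distances add up to at
most $2^{(\lambda-r)/2}\le\varepsilon$.

Passing to the primed state and back costs $4\varepsilon$. In the real
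state, $x\oplus\Gamma_2M'$ is therefore within $5\varepsilon$ of a
uniform string independent of $(E,\Gamma,\Omega)$. The same holds for
$z$, which differs from it by the shift $\Gamma_1M$.

The simulator runs the users' devices with a uniform $s$. If they
proceed, it announces uniform $\Gamma$ and $z$, and lets the message
through when $\Omega=1$. In all other cases it blocks the message. It
does not use $M$, and its total distance from the real scheme is at most
$6\varepsilon$. This proves Theorem 1.

\subsection{The rate on a lossy and noisy line}

We now evaluate Eq.~(\ref{length}) for an honest server. Alice sends
identical laser pulses, with mean photon number $\mu$ at Bob's
modulator. Let $\eta_1$ be the transmittance from there to Charlie's
modulator. Let $\eta_2$ be the transmittance from Charlie's modulator to
a detection, and put $\eta=\eta_1\eta_2$. The interference visibility is
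$V_0$, and each output has on average $p_d$ dark counts per pair. Alice
reports one of the counts of a frame, chosen uniformly at random.

For a pair of signal slots, the count at output $a$ is Poissonian with
mean
\begin{equation}
\eta\mu\big[1+(-1)^{a\oplus x_f}V_0\cos\Delta_f\big]+p_d .
\end{equation}
The mean is $\eta\mu/2+p_d$ for a pair with one blank, and $p_d$ for a
pair with two. The total mean of a frame is $L(\eta\mu+2p_d)$ for all
settings, and a pair is reported with probability proportional to its
own mean.

A given pair has zero, one or two blanks with probabilities in the ratio
$(L-1):2L:(L-1)$. Hence a frame yields a report with $d_f=0$ with
probability
\begin{equation}
q=\big[1-e^{-L(\eta\mu+2p_d)}\big]\,\frac{L-1}{2L-1}\,
\frac{\eta\mu+p_d}{\eta\mu+2p_d}.
\end{equation}
The same count shows that the mean of $(-1)^{d_f}$ over reports is
$-1/(2L-1)$, which is negative.

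In a used report $\Delta_f$ is uniform, and $a_f=x_f$ with probability
$(1+V\cos\Delta_f)/2$, where
\begin{equation}
V=\frac{V_0\,\eta\mu}{\eta\mu+p_d}.
\end{equation}
Charlie uses this $V$ in his score. The error rate of the line is
$(1-V)/2$, the probability of a wrong output when $\Delta_f=0$. The
terms of $S(u)$ are independent, with finite variance and mean
\begin{align}
C(V)&=\int_0^{2\pi}\!\frac{d\Delta}{2\pi}\,
(1+V\cos\Delta)\log_2(1+V\cos\Delta)\nonumber\\
&=\log_2\frac{1+\sqrt{1-V^2}}{2}+\frac{1-\sqrt{1-V^2}}{\ln2}.
\end{align}
In particular $C(1)=0.4427$, and Pinsker's inequality gives
$C(V)\ge V^2/(4\ln2)$.

Let $N\to\infty$ with $\varepsilon=e^{-\sqrt N}$. Take $W_0=N^{3/4}$,
$K=\lfloor qN-N^{3/4}\rfloor$ and $\theta=KC(V)-N^{3/4}$. We suppose
that the meters have Gaussian noise of variance $O(N)$, as an
integrating photodiode does. Their thresholds can then be set so that
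the honest light passes and
\begin{equation}
n_B=\mu LN+o(N),\qquad n_C=\eta_1\mu LN+o(N).
\end{equation}
By Chebyshev's inequality an honest session succeeds with probability
tending to 1. Provided $(1+\eta_1)\mu<q$, Theorem 1 gives
\begin{equation}
R=q\Big[C(V)-h\Big(\frac{(1+\eta_1)\mu}{2q}\Big)\Big]
-\eta_1\mu-\frac1L
\label{rate}
\end{equation}
secret message bits per frame.

\emph{Theorem 2.} For every $V_0>0$ there are constants $\mu,\kappa>0$
with the following property. For all $\eta_1,\eta_2\in(0,1]$ and
$p_d\le\eta\mu$, frames of length $L=\lceil1/(\eta\mu)\rceil$ carry at
least $\kappa\eta$ secret bits per slot of Bob. For $V_0=1$ and $p_d=0$
one may take $\mu=0.01$ and $\kappa=5\times10^{-4}$.

To see this, let $\mu\le1/2$. Then $q\ge(1-e^{-1})\frac13\cdot\frac23
>0.14$, $V\ge V_0/2$ and $1/L\le\mu$. For small $\mu$,
Eq.~(\ref{rate}) gives
\begin{equation}
R\ge0.14\Big[\frac{V_0^2}{16\ln2}-h\Big(\frac{\mu}{0.14}\Big)\Big]-2\mu .
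\end{equation}
This is a positive constant once $\mu$ is small enough, and the choice
depends only on $V_0$. Dividing by $L\le2/(\eta\mu)$ proves the first
claim. In the noiseless case with $\mu=0.01$ we have $L\ge100$,
$q>0.314$ and $h(\mu/q)<0.204$. Thus $R>0.054$ while $L\le101/\eta$,
which proves the second.

As an illustration, take $\eta_1=\eta_2=0.1$ and $p_d=0$. With $V=0.98$,
$\mu=0.02$ and $L=5000$, Eq.~(\ref{rate}) gives $R\simeq0.061$. With an
error rate of 35\% ($V=0.3$), $\mu=10^{-3}$ and $L=10^5$, it gives
$R\simeq0.0044$.

\subsection{Limits on the rate and on the frame length}

We finally consider other schemes on the same line. Charlie may apply
any secret passive linear-optical operation with vacuum ancillas. The
only light that the users measure is that at their meters, which limit
the total energy from above. In this subsection $\eta_1$ and $\eta_2$
describe pure loss outside the laboratories. For lossless user optics
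this changes $\eta$ only by the factor $1-\tau$, which can be made
arbitrarily close to 1.

\emph{Theorem 3.} (a) If the honest server retains nothing entangled
with the light she emits, no such scheme exceeds $-\log_2(1-\eta)$
secret bits per mode sent by Bob.

(b) Suppose that in each frame of $L$ slots the server excites one fixed
mode, as with a laser pulse train or a single photon. Suppose that Bob
multiplies each slot by a $g$th root of unity ($g\ge2$), Charlie treats
the frames separately, and the server counts photons behind a passive
network. If
\begin{equation}
\eta L\,g^3\,[1+\ln(2Lg)]<8 ,
\label{short}
\end{equation}
then as $N\to\infty$ Eve can reproduce the honest statistics, pass both
meters, and guess the message as reliably as Charlie.

For (a), recall that uniform loss commutes with passive optics. Eve
moves the loss $\eta_2$ in front of Charlie, keeps the lost light, and
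lets the server act honestly. Charlie's meter receives no more light
than before, and all other data have their honest distribution. Bob and
the source are now joined to Charlie and the detectors only by public
communication and a pure-loss channel of transmittance $\eta$. The
secret-key capacity of that channel is $-\log_2(1-\eta)$ per mode
\cite{PLOB,WTB}, and a secret random message is a key.

For (b) we concentrate the energy of an unambiguous discrimination
attack \cite{Dusek}. Let $\mu L$ be the mean photon number of an honest
frame at Bob's modulator, and put $\nu=\eta\mu L$. Let $Q$ be the
probability that at least one photon survives the loss $\eta$. Then
$Q\le\nu$. Equation (\ref{short}) implies $\eta<1/2$, so Jensen's
inequality gives $1-Q\ge(1-\eta)^{\mu L}\ge e^{-2\nu}$.

To probe a frame, Eve sends through each slot of Bob's modulator a
coherent pulse of mean photon number
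\begin{equation}
I=\frac{g^3}{16}\,[2\nu+\ln(2Lg)] .
\end{equation}
She splits each returning pulse into $g$ equal parts. She displaces each
part so that one hypothesis about the phase would give the vacuum, and
counts photons. A count excludes that hypothesis. A wrong hypothesis
survives with probability at most
\begin{equation}
\exp[-(4I/g)\sin^2(\pi/g)]\le\exp(-16I/g^3).
\end{equation}
She thus learns all $L$ phases with a probability
$p_s\ge1-e^{-2\nu}/2\ge\max\{Q,1/2\}$, which by symmetry does not
depend on them.

Eve probes each frame with probability $Q/p_s\le\min\{1,2\nu\}$. Her
mean photon number per slot is at most
\begin{equation}
\min\{1,2\nu\}\,I\le\mu\,\frac{\eta Lg^3[1+\ln(2Lg)]}{8}<\mu ,
\end{equation}
so Bob's meter passes for large $N$.

After a successful probe she draws a photon number from the honest
distribution after loss, conditioned on being nonzero. She sends that
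many photons to Charlie in the mode that Bob would have produced. In all
other frames she sends him nothing. She detects his output without loss.
Photon counting ignores coherence between different total photon
numbers, so the counts and the users' settings have exactly their honest
joint distribution. Charlie's meter again receives no more light than in
an honest run.

Everything that reaches Charlie is generated from Eve's classical
record. Given that record, which includes her counts, the data of Bob
and Charlie are independent, and public discussion preserves this
independence. Eve can therefore sample Charlie's output herself. This
proves Theorem 3.

\section{Discussion and summary}

Theorems 2 and 3(a) show that, for $\eta\le1/2$, the rate of the present
scheme is within a constant factor of the best possible one. For binary
phases, Theorem 3(b) requires $L=\Omega(1/[\eta\ln(1/\eta)])$, while
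$L=O(1/\eta)$ suffices. A long joint operation at the receiver is thus
unavoidable in this class. For time-bin qubits with four phases ($L=2$,
$g=4$), as in a Qline, condition (\ref{short}) holds whenever
$\eta<0.016$. The qubit assumption of Ref.~\cite{Qline} therefore cannot
simply be replaced by a power meter.

Compared with Ref.~\cite{Deng07}, the users no longer need single-photon
detectors, and no light is stored while they talk. The server can use a
laser, and the proof covers general attacks on a finite session.
Compared with Ref.~\cite{Qline}, the qubit assumption is gone and the
error threshold rises from 11\% to 50\%. Compared with Ref.~\cite{Xu},
one energy reading per session replaces the monitoring of every pulse.
The attacks of Ref.~\cite{Cao} suggested that, with untrusted detectors,
the leakage in RRDPS must depend on the error rate. Theorem 1 shows that
a trusted passive stage in front of the detectors removes this
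dependence.

These gains have a cost. Charlie needs a switched delay network that
permutes $2L$ slots with equal loss. His phases must be uniform and his
blanks truly empty, and we have not treated deviations from these
conditions. The meters must respond to all light that can pass through
the laboratories. The constant in Theorem 2 is small, and schemes with
trusted lasers, such as twin-field QKD \cite{TF}, reach higher rates. We
have used a random linear code and make no claim about efficient
decoding. The message is written on the light in the sense of masked
QSDC \cite{mask}. As Eq.~(\ref{z}) shows, this is statistically
equivalent to padding a codeword with a raw key. With a random message
the scheme distributes a key at the same rate.

In summary, two users who only modulate and reorder light can
communicate securely through a dishonest server, knowing nothing about
that light except a bound on its total energy. Hidden empty slots bound
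the number of detections that the server controls, and the energy bound
limits what she knows about the others. The resulting rate is linear in
the transmittance for every error rate below one half.

\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int.
Conf. on Computers, Systems and Signal Processing} (Bangalore, 1984),
p.~175.
\bibitem{LongLiu} G. L. Long and X. S. Liu, Phys. Rev. A \textbf{65},
032302 (2002).
\bibitem{twostep} F. G. Deng, G. L. Long, and X. S. Liu, Phys. Rev. A
\textbf{68}, 042317 (2003).
\bibitem{DL04} F. G. Deng and G. L. Long, Phys. Rev. A \textbf{69},
052319 (2004).
\bibitem{Qi19} R. Qi \emph{et al.}, Light Sci. Appl. \textbf{8}, 22
(2019).
\bibitem{MDIQSDC} Z. R. Zhou \emph{et al.}, Sci. China Phys. Mech.
Astron. \textbf{63}, 230362 (2020).
\bibitem{Su} S.-J. Su, S.-Y. Wang, and M. R. Bloch, arXiv:2601.21265,
and references therein.
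\bibitem{Deng07} F. G. Deng, X. H. Li, C. Y. Li, P. Zhou, and H. Y.
Zhou, Chin. Phys. \textbf{16}, 3553 (2007).
\bibitem{Qline} M. Doosti, L. Hanouz, A. Marin, E. Kashefi, and M.
Kaplan, arXiv:2304.01881.
\bibitem{Schmid} C. Schmid \emph{et al.}, Phys. Rev. Lett. \textbf{95},
230505 (2005).
\bibitem{Grice} W. P. Grice \emph{et al.}, Opt. Express \textbf{23},
7300 (2015).
\bibitem{Lizama} L. A. Lizama-P\'erez, arXiv:2606.19551.
\bibitem{Lim} C. C. W. Lim \emph{et al.}, arXiv:1410.1850.
\bibitem{Gonzalez} P. Gonz\'alez \emph{et al.}, arXiv:1410.1422.
\bibitem{Boaron} A. Boaron \emph{et al.}, arXiv:1607.05435; see also B.
Qi, arXiv:1410.3685, and S. Sajeed \emph{et al.}, arXiv:1607.05814.
\bibitem{Xu} F. Xu, Phys. Rev. A \textbf{92}, 012333 (2015).
\bibitem{Zhao} Y. Zhao, B. Qi, and H.-K. Lo, Phys. Rev. A \textbf{77},
052327 (2008).
\bibitem{RRDPS} T. Sasaki, Y. Yamamoto, and M. Koashi, Nature
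\textbf{509}, 475 (2014).
\bibitem{Mizutani} A. Mizutani, N. Imoto, and K. Tamaki, Phys. Rev. A
\textbf{92}, 060303(R) (2015).
\bibitem{Cao} Z. Cao, Z.-Q. Yin, and Z.-F. Han, arXiv:1601.06385.
\bibitem{Chau} H. F. Chau, C. Wong, Q. Wang, and T. Huang,
arXiv:1608.08329.
\bibitem{CORE} F. G. Deng and G. L. Long, Phys. Rev. A \textbf{68},
042315 (2003).
\bibitem{Zhu} A. D. Zhu, Y. Xia, Q. B. Fan, and S. Zhang, Phys. Rev. A
\textbf{73}, 022338 (2006).
\bibitem{Hwang} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901
(2003).
\bibitem{mask} G. L. Long and H. Zhang, Sci. Bull. \textbf{66}, 1267
(2021).
\bibitem{PR} C. Portmann and R. Renner, Rev. Mod. Phys. \textbf{94},
025008 (2022).
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13
(1963).
\bibitem{BF} N. J. Bouman and S. Fehr, in \emph{Advances in Cryptology,
CRYPTO 2010} (Springer, 2010), p.~724.
\bibitem{Renner} R. Renner, Ph.D. thesis, ETH Z\"urich (2005),
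arXiv:quant-ph/0512258.
\bibitem{BFS} For infinite-dimensional side information see M. Berta, F.
Furrer, and V. B. Scholz, J. Math. Phys. \textbf{57}, 015213 (2016).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi,
Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{WTB} M. M. Wilde, M. Tomamichel, and M. Berta, IEEE Trans. Inf.
Theory \textbf{63}, 1792 (2017).
\bibitem{Dusek} M. Du\v{s}ek, M. Jahma, and N. L\"utkenhaus, Phys. Rev.
A \textbf{62}, 022306 (2000); S. J. van Enk, Phys. Rev. A \textbf{66},
042313 (2002).
\bibitem{TF} M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields,
Nature \textbf{557}, 400 (2018).
\end{thebibliography}

\end{document}
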